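\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Go}{G^{\circ}}
\newcommand{\No}{N^{\circ}}
\newcommand{\bZ}{\overline{Z}}

\begin{document}

\title[Drawings of subquadratic area]{Almost all planar graphs have\\ straight-line drawings of subquadratic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every planar graph with $n$ vertices has a crossing-free straight-line drawing on a grid of area $O(n^2)$, and this order is optimal in the worst case. The algorithms based on Schnyder woods and their relatives differ in the constant factor, and those which have been analyzed on random inputs still use quadratic area.

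We prove that quadratic area is exceptional. For every $\eps>0$, a uniformly random planar graph with $n$ vertices can, with high probability, be drawn on a grid of size $12n\times n^{13/16+\eps}$. The same holds for a uniformly random triangulation. This follows from a deterministic bound in terms of the radius, the maximum degree, and the number of vertices enclosed by cycles of bounded length. For triangulations in which the degrees and these enclosed parts are bounded, we deduce that area $o(n^2)$ is achievable if and only if the radius is $o(n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Around 1990, de Fraysseix, Pach and Pollack~\cite{FPP} and Schnyder~\cite{Sch} proved that a planar graph with $n$ vertices can be drawn with straight edges, without crossing, and with its vertices on a grid of size $O(n)\times O(n)$. The first proof inserts the vertices in a \emph{canonical ordering}. The second reads the coordinates from three trees, now called a \emph{Schnyder wood}. A sequence of nested triangles requires quadratic area~\cite{DLT,FPP}, so only the constant factor can be improved in the worst case. The best general bound is $8n^2/9$, due to Brandenburg~\cite{Br}.

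Since then, the search for smaller grids has been closely tied to the search for new combinatorial structures. Transversal structures~\cite{Fu} and Schnyder decompositions~\cite{BF} each came with a drawing algorithm. Bernardi, Fusy and Liang~\cite{BFL} unified these structures under the name of \emph{grand Schnyder woods}, and proposed their framework as a source of further algorithms. The worst case being quadratic, such algorithms are often compared on random inputs. For instance, a random triangulation fits in a square grid of side about $7n/8$~\cite{BFM}, and a random irreducible triangulation of the square fits in one of side about $11n/27$~\cite{Fu}. Again the gain is a constant factor. To our knowledge, subquadratic area was known only for special classes, such as trees and outerplanar graphs~\cite{DF}. (The almost linear universal point sets of Gordon~\cite{Go} have few points, but do not come with a bound on the area.)

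In this article we show that a typical planar graph needs much less than quadratic area. Precisely, a uniformly random planar graph, or triangulation, with $n$ vertices has with high probability a straight-line grid drawing of area
$$n^{29/16+o(1)}.$$
The randomness is used only through three properties: the degrees are small, the radius is small, and cycles of bounded length rarely enclose many vertices. The last property is an approximate form of the absence of short non-facial cycles, which is the condition governing grand Schnyder woods.

The proof has two parts. In the geometric part we split the graph into two discs, called \emph{banks}, which are drawn facing each other by the method of~\cite{FPP}. This layout was introduced by Miura, Nakano and Nishizeki~\cite{MNN} for 4-connected graphs, where it saves a constant factor. We observe that it saves much more if most vertices belong to small \emph{islands} lying between the two banks, because all the islands can then use the same rows of the grid. In the combinatorial part we cut the graph into small pieces, and construct two small banks which both reach every piece.

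Let us mention the other ideas that we borrow. Cutting a triangulation along a path or a cycle of its dual, in order to draw it, appears in~\cite{CEGL,DM}. The way we connect the pieces adapts the construction of thin spanning trees by Oveis Gharan and Saberi~\cite{OS}, and uses a reduction lemma of Hind and Oellermann~\cite{HO}. The estimate on short cycles in random graphs is the familiar count of ``baby universes''~\cite{JM}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:banks} introduces banks. The main results are stated in Section~\ref{sec:main}. The geometric part of the proof is in Section~\ref{sec:drawing}, the combinatorial part is in Section~\ref{sec:existence}, and random graphs are treated in Section~\ref{sec:random}. Section~\ref{sec:conclusion} contains open questions and a remark about the worst case.

\section{Notation and background}\label{sec:notation}

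A \emph{triangulation} is a simple graph with at least 4 vertices, embedded in the sphere, all of whose faces have degree 3. Triangulations are 3-connected. A \emph{drawing of size $W\times H$} of a planar graph is a crossing-free straight-line drawing whose vertices are integer points of an axis-parallel rectangle of width $W$ and height $H$. Its \emph{area} is $WH$. The outer face is not prescribed, except in Proposition~\ref{prop:square}.

Let $G=(V,E)$ be a triangulation. A set $X\subseteq V$ is \emph{connected} if the induced subgraph $G[X]$ is. We write $N_i[X]$ for the set of vertices at distance at most $i$ from $X$, and we let $N[X]=N_1[X]$ and $N(X)=N[X]\setminus X$. A cycle \emph{separates} two vertices, or two connected sets, if they lie strictly on different sides of it. We will use three standard facts.
\begin{itemize}
\item[(F1)] A minimal set of vertices whose deletion disconnects two given vertices induces a cycle which separates them. In particular, if $X$ is connected and $M$ is a component of $G-N[X]$, then $N(M)$ induces a cycle, and $M$ is the set of vertices on one side of this cycle.
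\item[(F2)] Let $G'$ be a connected subgraph with a given spanning tree, and let $x,y$ be vertices outside $G'$. If a cycle of $G'$ separates $x$ and $y$, then so does a fundamental cycle. (Count modulo 2 the crossings with a curve from $x$ to $y$.)
\item[(F3)] Choose an outer face, and map the vertices to the plane. If all the inner faces are mapped to non-degenerate triangles with the correct orientation, then the straight-line drawing is crossing-free.
\end{itemize}

Throughout the article we set $d=400$. No attempt is made to optimize the constants.

\begin{definition}
A cycle of $G$ is \emph{short} if it has length at most $d$. Its \emph{interior} is the side containing fewer vertices, ties being broken arbitrarily. For $b\geq1$, we denote by $\mu_G(b)$ the largest number of vertices which can be covered by at most $b$ short cycles together with their interiors.
\end{definition}

\section{Banks and islands}\label{sec:banks}

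In this section $G=(V,E)$ is a triangulation.

\subsection{Banks}

\begin{definition}
A \emph{bank} is a set $X\subsetneq V$ such that $G[X]$ is 2-connected and $G-X$ is connected.
\end{definition}

If $X$ is a bank, then $V\setminus X$ lies in one face of $G[X]$, and the other faces of $G[X]$ are faces of $G$. Thus $G[X]$ is a triangulated disc, bounded by a cycle which we call the \emph{boundary} of $X$. Each boundary edge is incident to one face of $G$ outside this disc. The third vertex of that face is not in $X$, and we call it the \emph{apex} of the edge.

\begin{lemma}\label{lem:fill}
If $G[X_0]$ is 2-connected and $M$ is a component of $G-X_0$, then $V\setminus M$ is a bank, and its boundary vertices belong to $X_0$.
\end{lemma}

\begin{proof}
Since $G$ is 3-connected, a vertex in another component of $G-X_0$ is joined to $X_0$ by two paths which share only their origin. These paths avoid $M$, so $G-M$ is 2-connected. The boundary vertices are adjacent to $M$, hence they are in $X_0$.
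\end{proof}

We call $V\setminus M$ the \emph{filling} of $X_0$ \emph{away from} $M$ (or away from any non-empty subset of $M$).

\begin{lemma}\label{lem:shell}
If $X\subsetneq X'$ are banks, then $X\cup\{v\}$ is a bank for some $v\in X'\setminus X$.
\end{lemma}

\begin{proof}
The disc of $X$ is a proper part of the disc of $X'$, so some boundary edge of $X$ has its apex in $X'$. For every such apex $v$ the graph $G[X\cup\{v\}]$ is 2-connected. Let $F(v)\subseteq X'$ be the filling of $X\cup\{v\}$ away from $V\setminus X'$, and choose $v$ with $F(v)$ minimal.

Suppose that $F(v)\neq X\cup\{v\}$. Then some face of $G[X\cup\{v\}]$ in the disc of $F(v)$ contains vertices. This face has an edge not incident to $v$. It is a boundary edge of $X$, whose apex $v'\neq v$ is in $F(v)$. Since $G-X$ is connected, $v$ is adjacent to $V\setminus F(v)$. Hence $F(v')\subseteq F(v)\setminus\{v\}$, a contradiction.
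\end{proof}

\subsection{Pairs of banks}

\begin{definition}
Let $B$ and $T$ be disjoint banks. The components of $G-B-T$ are called \emph{islands}. We call $(B,T)$ a \emph{$k$-pair} if $B$, $T$ and each of the islands have at most $k$ vertices.
\end{definition}

The letters $B$ and $T$ stand for bottom and top. Note that the number of islands is not restricted.

\begin{lemma}\label{lem:foot}
Let $B,T$ be disjoint banks and let $I$ be an island. If two boundary edges $e,e'$ of $B$ have their apex in $I$, then so do all the edges of one of the two boundary arcs between $e$ and $e'$.
\end{lemma}

\begin{proof}
Draw a simple closed curve which goes from $e$ to $e'$ through the disc of $B$, and comes back through the two apexes along a path of $I$. The bank $T$ lies on one side of this curve. Consider a boundary edge on the other side. If its apex were not in $I$, it would belong to an island lying entirely on that side. This island would have no neighbor in $T$, contradicting the connectedness of $G-B$.
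\end{proof}

\begin{lemma}\label{lem:complete}
For any disjoint banks $B,T$ there is a partition of $V$ into two banks $B'\supseteq B$ and $T'\supseteq T$.
\end{lemma}

\begin{proof}
Take a maximal pair of disjoint banks $B'\supseteq B$, $T'\supseteq T$. The apex $v$ of a boundary edge of $B'$ is in $T'$, since otherwise we could replace $B'$ by the filling of $B'\cup\{v\}$ away from $T'$. Symmetrically, the apexes of $T'$ are in $B'$. So all the boundary vertices of each bank are adjacent to the other bank. By K\H{o}nig's theorem two disjoint edges join $B'$ to $T'$, hence $G[B'\cup T']$ is 2-connected.

Suppose that a face of this graph contains a vertex. By the above, every edge of the cycle bounding this face joins $B'$ to $T'$. So this cycle has four vertices $b,t,b',t'$, in this order, with $b,b'\in B'$ and $t,t'\in T'$. A path from $b$ to $b'$ in $B'$ and a path from $t$ to $t'$ in $T'$ would have to cross, which is impossible.
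\end{proof}

\section{Main results}\label{sec:main}

We say that an event holds \emph{with high probability} if its probability tends to 1 as $n\to\infty$.

\begin{thm}\label{thm:random}
Let $\eps>0$. Let $G$ be chosen uniformly at random among the planar graphs (resp.\ the connected planar graphs, the triangulations) with vertex set $\{1,\ldots,n\}$. With high probability, $G$ has a drawing of size $12n\times n^{13/16+\eps}$.
\end{thm}

For triangulations, this is the same distribution, up to isomorphism, as the uniform distribution on rooted triangulations. Theorem~\ref{thm:random} will be deduced from the following statement.

\begin{thm}\label{thm:main}
Let $G$ be a triangulation with $n$ vertices, maximum degree $\Delta$ and radius $r$. Let $1\leq q\leq n$ be an integer, and let
$$k=\lceil 6n/q\rceil+\mu_G\big(\Delta^{2d}qr\big).$$
Then $G$ has a drawing of size $12n\times 660\Delta k$.
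\end{thm}

If $k\geq n$, Theorem~\ref{thm:main} follows from Schnyder's drawing of size $(n-2)\times(n-2)$~\cite{Sch}. Otherwise it is the combination of the next two propositions, which are proved in Sections~\ref{sec:drawing} and~\ref{sec:existence} respectively.

\begin{prop}\label{prop:draw}
Let $k$ be a positive integer. A triangulation with $n$ vertices and maximum degree $\Delta$ which has a $k$-pair has a drawing of size $12n\times660\Delta k$.
\end{prop}

\begin{prop}\label{prop:exist}
In the setting of Theorem~\ref{thm:main}, if $k<n$ then $G$ has a $k$-pair.
\end{prop}

When the degrees and the interiors of short cycles are bounded, Theorem~\ref{thm:main} shows that nested cycles are the only obstruction to subquadratic area.

\begin{cor}
Fix $\Delta$ and $s$. Let $G$ be a triangulation with $n$ vertices, radius $r$ and maximum degree at most $\Delta$, in which every short cycle has at most $s$ interior vertices. The minimum area of a drawing of $G$ is $\Omega(r^2)$ and $O(n^{3/2}r^{1/2})$. Hence, along a sequence of such triangulations, it is $o(n^2)$ if and only if $r=o(n)$.
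\end{cor}

\begin{proof}
We have $\mu_G(b)\leq(s+d)b$, so $q=\lceil\sqrt{n/r}\,\rceil$ gives $k=O(\sqrt{nr})$. For the lower bound, take vertices $v,w$ at distance $r$. For $1\leq i<r$, the component of $w$ in $G-N_i[v]$ is bounded by a cycle at distance $i$ from $v$. In any drawing, at least half of these $r-1$ disjoint cycles are nested, so the width and the height are at least $r-2$.
\end{proof}

\section{From a pair of banks to a drawing}\label{sec:drawing}

In this section we prove Proposition~\ref{prop:draw}.

\subsection{The shift method}
Let $X$ be a bank, and let $az$ be a boundary edge, called the \emph{base}. A \emph{canonical ordering} of $X$ is an ordering which starts with $a,z$ and in which every initial segment with at least 3 vertices is a bank. The \emph{contour} of such a segment is its boundary path from $a$ to $z$ avoiding the base. The earlier neighbors of each new vertex form a subpath of the current contour, with at least one edge.

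We recall the algorithm of de Fraysseix, Pach and Pollack~\cite{FPP}. It starts with $a=(0,0)$, $z=(2,0)$ and the third vertex at $(1,1)$. It maintains a drawing in which the contour $a=w_1,\ldots,w_m=z$ goes from left to right with slopes $\pm1$. It also maintains sets of vertices $S(w_1)\supset\cdots\supset S(w_m)$, such that $w_j\in S(w_i)$ if and only if $j\geq i$. To insert a vertex $v$ with neighbors $w_i,\ldots,w_j$, one moves $S(w_{i+1})$ one unit to the right, and then does the same with $S(w_j)$. The vertex $v$ is placed at the intersection of the line of slope $1$ through $w_i$ and the line of slope $-1$ through $w_j$. Finally one sets $S(v)=S(w_{i+1})\cup\{v\}$ and adds $v$ to $S(w_1),\ldots,S(w_i)$.

It is proved in~\cite{FPP} that the coordinates are integers, and that the drawing is crossing-free and remains so when the sets $S(w_i)$ are moved to the right by arbitrary amounts. We call \emph{width} of an edge or path the difference between the abscissas of its ends, and record three consequences.
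\begin{itemize}
\item[(S1)] An insertion replaces a subpath of the contour by a path whose width is larger by 2. It changes no ordinate, and no width of another contour edge.
\item[(S2)] In the final drawing, the widths of the contour edges can be increased independently by arbitrary amounts, keeping the ordinates and the orientations of the faces.
\item[(S3)] After this, $z$ can be moved by any vector $(t,-t)$ with $t\geq0$, keeping the orientations of the faces.
\end{itemize}
Only (S3) needs a justification. A face incident to $z$ has the form $w,z,v$ in counterclockwise order, where $w$ preceded $z$ on the contour when $v$ was inserted (with $w=a$ for the first face). Just after this insertion, the sum $x+y$ of the coordinates is larger at $v$ than at $w$. This remains true, because from then on every set $S(\cdot)$ containing $w$ contains $v$. Hence $\det((1,-1),v-w)>0$, so the move increases $\det(z-w,v-w)$.

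\subsection{Drawing each bank on few rows}
Let $(B,T)$ be a $k$-pair. Set $h=11k$ and $H=20\Delta h$. We may assume $H\leq n$, as otherwise Schnyder's drawing suffices.

Let $B',T'$ be given by Lemma~\ref{lem:complete}. The faces of $G$ meeting both $B'$ and $T'$ form a cyclic sequence, which we call the \emph{river}. Each of them has exactly one edge on the boundary of $B'$ or $T'$, which we call its \emph{shore}. The shores run through both boundaries in order. Choose two consecutive river faces $v_1v_2v_3$ and $v_1v_3v_4$ with $v_1,v_2\in B'$ and $v_3,v_4\in T'$. The outer face of our drawing will be $v_1v_2v_3$.

At most two islands of $(B,T)$ meet $\{v_1,\ldots,v_4\}$. Let $J$ be their union, and let
$$B_1=B\cup(B'\cap J),\qquad T_1=T\cup(T'\cap J).$$
The set $B_1$ is a bank. Indeed, a vertex of $B'\cap J$ is joined to $B$ by two paths of $B'$ sharing only their origin, and these paths stay in $J$ until they reach $B$. Moreover $V\setminus B_1$ consists of $T'$ and of the other islands, each of which is adjacent to $T$. Similarly $T_1$ is a bank. Both have at most $3k$ vertices, and the islands of $(B_1,T_1)$ have at most $k$ vertices.

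By Lemma~\ref{lem:shell}, there is a canonical ordering of $B'$ with base $v_1v_2$ in which $B_1$ is an initial segment. We apply the shift method to it, with $a=v_1$ and $z=v_2$.

\begin{claim}\label{claim:low}
In the resulting drawing of $B'$, the ordinates are in $[0,h]$ and the contour edges have width at most $h$.
\end{claim}

\begin{proof}
Once $B_1$ is drawn, the width is at most $6k$ and the height is at most $3k$. The base has apex $v_3\in T_1$. So by Lemma~\ref{lem:foot}, for each island $I$ of $(B_1,T_1)$, the contour edges with apex in $I$ form a (possibly empty) subpath $P_I$ of the contour. These subpaths are edge-disjoint.

We follow these subpaths as the algorithm proceeds, maintaining that every contour edge with apex in $I$ is in $P_I$. A vertex $v\in I$ covers only edges with apex $v$, hence only edges of $P_I$. We put the two new contour edges in $P_I$. This is legitimate, because their apexes are adjacent to $v$ and so belong to no other island. The ends of $P_I$ never change, and by (S1) its width stays at most $6k+2|I|\leq8k$. As the slopes are $\pm1$, the vertices of $P_I$ have ordinate at most $3k+8k$.
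\end{proof}

We draw $T'$ in the same way, with $a=v_4$ and $z=v_3$, and apply the reflection $y\mapsto H-y$. Its ordinates are then in $[H-h,H]$.

\subsection{Joining the two banks}
Let $R_1,\ldots,R_m$ be the river faces other than $v_1v_2v_3$ and $v_1v_3v_4$, in order from the edge $v_1v_4$ to the edge $v_2v_3$. Their shores are the contour edges of $B'$ and $T'$, each contour being visited from left to right. Let $\delta_i\leq h$ be the width of the shore of $R_i$, so that $\sum_i\delta_i\leq2n$. Let $R_{j+1}$ be the first face with its shore in $B'$. The faces $R_1,\ldots,R_j$ have apex $v_1$, so $0\leq j\leq\Delta$.

Let $L=\lfloor n/\Delta\rfloor\geq h$. We give abscissa $-8n$ to $v_1$, abscissa $-jL$ to $v_4$, and abscissa
$$X_i=\begin{cases}(i-j)L&\text{if } i\leq j,\\ \delta_{j+1}+\cdots+\delta_i&\text{if } i>j\end{cases}$$
to the right end of the shore of $R_i$. Each shore gets width at least $\delta_i$, so by (S2) this extends to drawings of $B'$ and $T'$. All the shores have slope in $[-1,1]$. We now check that the apex of each $R_i$ is on the correct side of its shore.

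Suppose $i>j$. At most $\Delta$ consecutive river faces have the same apex, so the abscissa of the apex of $R_i$ is in $[X_i-\Delta h,X_i]$. The vertical distance between the banks is at least $H-2h>\Delta h$. Thus the segment from the right end of the shore to the apex is steeper than the diagonals, and the apex is on the correct side.

Suppose $i\leq j$. The shore has slope at most $h/L\leq2\Delta h/n$ in absolute value, and lies within horizontal distance $8n$ of $v_1$. So its line passes at height at least $H-h-16\Delta h>0$ above $v_1$, as required.

It remains to make room for the edge $v_1v_3$. We move $v_3$ by the vector $(2H,2H)$. The faces of $T'$ keep their orientation by (S3). The shore ending at $v_3$ still has slope in $[-1,1]$, and a segment from $B'$ to $v_3$ which was steeper than the diagonals remains so. Hence the faces $R_i$ with $i>j$ keep their orientation. The faces $R_i$ with $i\leq j$ do not contain $v_3$, because the edge $v_1v_3$ lies in none of the faces $R_i$.

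Now $v_1=(-8n,0)$, the vertex $v_3$ has ordinate $3H$ and abscissa at most $4n$, and $v_4$ has ordinate $H$ and abscissa in $[-n,0]$. Above $v_4$, the segment $v_1v_3$ has height at least $3H\cdot 7/12>H$. So the face $v_1v_3v_4$ is also correctly oriented. By (F3) we have a drawing of $G$, of size $12n\times3H$. This proves Proposition~\ref{prop:draw}.

\section{Proof of the existence of a pair of banks}\label{sec:existence}

In this section we prove Proposition~\ref{prop:exist}. We first find small regions, called \emph{holes}, which contain most of the vertices and are far from each other. We then join the holes by a tree of paths, called \emph{gates}, which are also far from each other. The bank $T$ follows the gates and bypasses the holes, while the bank $B$ runs around the whole tree.

\subsection{The holes}

\begin{definition}
A \emph{hole system} of $G$ is a family of at least two disjoint connected sets $Z$, called \emph{holes}, satisfying the following conditions.
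\begin{itemize}
\item[(H0)] The set $N(Z)$ induces a cycle $C_Z$, called the \emph{rim} of $Z$, and $Z$ is the set of vertices on one side of $C_Z$. We write $\bZ=N[Z]$.
\item[(H1)] For distinct holes $Z,Z'$, the sets $\bZ$ and $\overline{Z'}$ are at distance at least $20$.
\item[(H2)] For each hole $Z$, all the other holes lie in the same component of $G-N_9[\bZ]$.
\item[(H3)] Two holes cannot be disconnected by deleting at most $d$ vertices lying in no hole.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:holes}
In the setting of Proposition~\ref{prop:exist}, there is a hole system in which each hole has at most $6n/q$ vertices, and at most $\mu_G(\Delta^{2d}qr)$ vertices lie in no hole.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of depth $r$. The duals of the remaining edges form a tree with $2n-4$ nodes and maximum degree at most 3, which we root at a leaf. Let $t=\lceil2n/q\rceil$. By repeatedly cutting off a lowest subtree with at least $t$ nodes, we delete at most $q$ edges of the dual tree and leave components with fewer than $2t$ nodes. Let $K_0$ be the subgraph of $G$ formed by the root, the primal edges of these cuts, and the tree paths from their ends to the root. It is connected and has at most $q(2r+1)$ edges. Its faces correspond to the above components, so each of them contains at most $2t\leq6n/q$ vertices.

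Next we remove the narrow passages of the faces. A \emph{shortcut} of a connected subgraph $K$ is a path of length at most 21, whose ends are in $K$ (they may coincide), and whose edges and other vertices lie inside a face of $K$. It splits this face in two. Starting from $K_0$, we add shortcuts as long as there is one for which both new faces have degree at least 63. Consider
$$\Phi=\sum_{f}\max(0,\deg(f)-63),$$
where the sum is over the faces of the current subgraph. Initially $\Phi\leq2q(2r+1)$. Each step adds at most 21 edges and decreases $\Phi$ by at least $63-42=21$. So the process stops at a connected subgraph $K$ with at most $3q(2r+1)$ edges, for which every shortcut creates a face of degree less than 63.

Let $U=N_{10}[V(K)]$. Call a vertex \emph{deep} if it is neither on nor in the interior of a short cycle meeting $U$. In particular a deep vertex is not in $U$, and
\begin{itemize}
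\item[($*$)] no short cycle meeting $U$ separates two deep vertices.
\end{itemize}
At most $10qr\cdot\Delta^{11}\cdot\Delta^d\leq\Delta^{2d}qr$ short cycles meet $U$. Hence all but at most $\mu_G(\Delta^{2d}qr)$ vertices are deep. We define the holes as the components of $G-U$ containing a deep vertex. Each lies in a face of $K$, so has at most $6n/q$ vertices. Since $k<n$, there are at least two holes. Condition (H0) follows from (F1), and the rims are at distance exactly 10 from $K$.

Let us show that a face $f$ of $K$ contains at most one hole. Otherwise a rim $C$ separates two deep vertices $x,y$ of $f$. Extend a spanning tree of $K$ to $U$ by a forest of shortest paths to $K$, and apply (F2) to the union of $K$, this forest and $C$. No cycle of $K$ separates $x$ and $y$, so the fundamental cycle of some edge $uv$ of $C$ does. If the forest paths from $u$ and $v$ meet before reaching $K$, this cycle has length at most 21, contradicting $(*)$. Otherwise they form with $uv$ a shortcut, which puts $x$ and $y$ in different faces. One of these two faces has degree less than 63. Its boundary contains a cycle separating $x$ and $y$, again contradicting $(*)$.

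Thus a path between two rims must meet $K$, which gives (H1). The set $N_9[\bZ]$ lies inside the face containing $Z$, and each of the other holes is joined to $K$ within its own face. This gives (H2). Lastly, if (H3) failed, then by (F1) a short cycle would separate two holes. It would meet $U$, which is connected and adjacent to both holes, and this contradicts $(*)$.
\end{proof}

\subsection{The gates}
From now on we fix a hole system. Let $\Go$ be the graph obtained from $G$ by deleting the holes. Neighborhoods in $\Go$ are denoted by $\No_i[X]$.

We will use the following result of Hind and Oellermann~\cite{HO} (see also~\cite{CS}). In a graph with a set of \emph{terminals}, say that the terminals are \emph{$d$-element-connected} if any two of them are joined by $d$ paths which pairwise share no edge and no non-terminal vertex.

\begin{lemma}[\cite{HO}]\label{lem:HO}
Suppose that the terminals are $d$-element-connected, and let $e$ be an edge between two non-terminals. Then they remain $d$-element-connected after deleting $e$, or after contracting $e$.
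\end{lemma}

\begin{lemma}\label{lem:gates}
There is a tree whose nodes are the holes, and for each edge $ZZ'$ of this tree a path of $\Go$ from $C_Z$ to $C_{Z'}$, called a \emph{gate}, such that the following conditions hold.
\begin{itemize}
\item[(G1)] The first five edges of a gate form a shortest path from $C_Z$, and the last five form a shortest path to $C_{Z'}$. The other vertices of the gate are at distance more than $5$ from all the rims.
\item[(G2)] Distinct gates are at distance more than $17$ in $\Go$.
\item[(G3)] For each gate $\pi$, no cycle contained in $\No_8[\pi]$ separates two holes.
\end{itemize}
\end{lemma}

\begin{proof}
Contract each hole to a terminal. Every edge has a non-terminal end, so by (H3) and Menger's theorem the terminals are $d$-element-connected. We apply Lemma~\ref{lem:HO} until no edge joins two non-terminals. This partitions the vertices of $\Go$ into connected sets, called \emph{bags}, with the following property:
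\begin{itemize}
\item[($**$)] for every partition of the holes into two non-empty classes, at least $d$ bags are adjacent to holes of both classes.
\end{itemize}
The \emph{bag distance} is the distance in the graph obtained from $\Go$ by contracting the bags, with no edge deleted.

We now merge the holes into \emph{clusters}, starting from singletons. Some bags will be marked as \emph{used} by a cluster, and we maintain two invariants:
\begin{itemize}
\item[(a)] the holes of a cluster, together with the bags it uses, form a connected set;
\item[(b)] if a bag is within bag distance 27 of a bag used by a cluster $P$, then all the holes adjacent to it belong to $P$.
\end{itemize}
Call a bag \emph{bridging} if it is adjacent to holes of at least two clusters. By (b), a bridging bag is at bag distance more than 27 from every used bag.

Suppose that there are $m\geq2$ clusters. We claim that there are two clusters $P,Q$ and a bag $x$ adjacent to holes of both, such that the bags within bag distance 27 of $x$ are adjacent to no hole outside $P\cup Q$. For $m=2$ any bridging bag will do, so assume $m\geq3$. Contract each cluster with its used bags, and contract each unused bag. The clusters and the bridging bags form a simple bipartite plane graph, where we keep one edge from a bag to each cluster having a hole adjacent to it. By $(**)$ the clusters have degree at least $d$. By the Euler relation, the bags of degree at least 3 have total degree at most $6m$. Hence at least $(d-6)m/2$ bags have degree 2.

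We view these bags as the edges of a loopless plane multigraph on the $m$ clusters. Call two edges \emph{parallel} if they form a 2-cycle with no cluster on one of its sides. This is an equivalence relation, and by the Euler relation it has at most $3m$ classes. So some class has at least $(d-6)/6>57$ edges. Take 57 consecutive edges of this class, with ends $P$ and $Q$, and let $x$ be the middle one. The two extreme edges bound a disc with no cluster inside. A path of bags of length at most 27 starting at $x$ contains no used bag, so it avoids the contracted vertices $P$ and $Q$. It would need 28 steps to reach the boundary of the disc. Thus it stays strictly inside, which proves the claim.

We merge $P$ and $Q$ and mark $x$ as used, which preserves (a) and (b). To define the gate, take a path within $x$ from a rim of $P$ to a rim of $Q$. By the claim, only rims of $P$ and $Q$ come within distance 5 of it. Let $p$ be its last vertex within distance 5 of a rim of $P$, and let $p'$ be the first later vertex within distance 5 of a rim of $Q$. By (H1), these two distances are exactly 5. The gate consists of the subpath from $p$ to $p'$, extended at both ends by shortest paths to these rims. It satisfies (G1), and it lies in $\No_5[x]$.

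When a single cluster remains, the gates form a tree on the holes. Distinct used bags are at distance more than 27 in $\Go$, which gives (G2).

Suppose finally that a cycle in $\No_8[\pi]$ separates two holes, where $\pi$ is the gate made from $x$. This cycle lies in $\No_{13}[x]$. Extend a spanning tree of $x$ to this set by shortest paths. By (F2) a fundamental cycle separates the two holes. It has at most 26 vertices outside $x$, so it meets at most 27 bags. But it meets every bag adjacent to holes on both of its sides. This contradicts $(**)$, and proves (G3).
\end{proof}

\subsection{Reserving an access to each hole}
For a hole $Z$, let $M_Z$ be the component of $G-N_6[\bZ]$ containing the other holes; it exists by (H2). By (F1), $N(M_Z)$ is a cycle of $\Go$ separating $Z$ from the other holes. By (G2) the sets $\No_8[\pi]$ are pairwise disjoint and non-adjacent. So by (G3) this cycle has a vertex $t_Z$ lying in none of them. Let $\gamma_Z$ be a shortest path from $t_Z$ to the rim $C_Z$, and let $u_Z$ be its end on $C_Z$. The path $\gamma_Z$ has length 6, so it is at distance more than 2 in $\Go$ from all the gates.

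\begin{claim}\label{claim:arc}
All the ends of gates on $C_Z$ lie in the same component $\alpha_Z$ of $C_Z-\No_2[\gamma_Z]$.
\end{claim}

\begin{proof}
Otherwise two such ends $g,g'$ are separated along $C_Z$ by two vertices $y,y'\in\No_2[\gamma_Z]$. Join $y$ to $y'$ by a path in $\No_2[\gamma_Z]$ and by a path through $Z$. The resulting cycle lies in $N_8[\bZ]$ and avoids the gates. It separates $g$ from $g'$, because a curve joining them inside the rim crosses it an odd number of times. Hence it separates the holes at the other ends of the two gates, contradicting (H2).
\end{proof}

Let $Y^+$ be the union of the gates and of the sets $\bZ$. No vertex $t_Z$ belongs to $N_2[Y^+]$.

\begin{claim}\label{claim:outside}
All the vertices $t_Z$ lie in the same component of $G-N_2[Y^+]$.
\end{claim}

\begin{proof}
The gates, together with a spanning tree of each $\bZ$, form a spanning tree of $Y^+$. Extend it to $N_2[Y^+]$ by shortest paths to $Y^+$. By (F1) and (F2), it suffices to show that no fundamental cycle separates two of the vertices $t_Z$. Such a cycle is contained in the union of a walk $\eta$ and of the tree path between its ends $y,y'\in Y^+$, where $\eta$ consists of one edge and two forest paths of length at most 2.

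Suppose that $\eta$ meets some $\bZ$. By (G1), each of $y,y'$ is in $\bZ$ or on the five edges of a gate next to $C_Z$. So the cycle lies in $N_5[\bZ]$. It thus avoids the connected set $M_Z\cup\{t_Z\}$, which by (H1) contains all the vertices $t_{Z'}$.

Otherwise $\eta$ lies in $\Go$, and by (G2) the vertices $y,y'$ are on the same gate $\pi$. The cycle lies in $\No_2[\pi]$, so it avoids every path $\gamma_Z$. Each $t_Z$ is therefore on the same side as $Z$, and by (G3) all the holes are on the same side.
\end{proof}

\subsection{The two banks}
Let $Y$ be the union of the gates and of the arcs $\alpha_Z$. It is a connected subset of $\Go$, and $\No_2[Y]$ avoids all the paths $\gamma_Z$. Let $M_0$ be the union of the component given by Claim~\ref{claim:outside} and of the paths $\gamma_Z-u_Z$. It is a connected subset of $\Go$ which avoids the rims and $\No_2[Y]$, and it is adjacent to every $u_Z$.

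\medskip
\textbf{The top bank.} Let $T_0=\No_1[Y]$. In $\Go$, the neighbors of any vertex form a connected set: they lie on a path if the vertex is on a rim, and on a cycle otherwise. Hence deleting a vertex of $Y$ does not disconnect $G[T_0]$. Neither does deleting another vertex, so $G[T_0]$ is 2-connected.

The set formed by $M_0$, the vertices $u_Z$ and the holes is connected and disjoint from $T_0$. Let $T$ be the filling of $T_0$ away from this set. It is a bank which avoids the holes and meets every rim. Its boundary vertices are in $T_0$, so neither $M_0$ nor any $u_Z$ is adjacent to $T$.

\medskip
\textbf{The bottom bank.} Let $A$ be the union of $T$ and of the holes. It is connected, and $M_0$ lies in a component $M$ of $G-N[A]$. By (F1), $N(M)$ is a cycle of $G-A$, and it passes through every $u_Z$. Let $B_0$ be the vertex set of the block (maximal 2-connected subgraph) of $G-A$ containing this cycle, and let $B$ be the filling of $B_0$ away from $A$. It is a bank disjoint from $T$ and from the holes.

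Every boundary edge of $B$ has its apex in $A$. Indeed its ends are in $B_0$, so an apex outside $A$ would belong to the block $B_0$. Moreover $u_Z$ is on the boundary of $B$, and all its neighbors in $A$ are in $Z$. Hence every hole contains the apex of some boundary edge of $B$.

\medskip
\textbf{The islands.} Suppose that an island $I$ of $(B,T)$ contains two holes $Z$ and $Z'$. By Lemma~\ref{lem:foot}, there is a boundary arc of $B$ all of whose apexes are in $I$, the first one in $Z$ and the last one in $Z'$. These apexes are in $A\setminus T$, so they all lie in holes. Two consecutive apexes have a common neighbor, so by (H1) they lie in the same hole. Therefore $Z=Z'$.

We have shown that $B$ and $T$ avoid the holes, and that each island contains at most one hole. For the hole system of Lemma~\ref{lem:holes}, it follows that $(B,T)$ is a $k$-pair. This completes the proofs of Proposition~\ref{prop:exist} and Theorem~\ref{thm:main}.

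\section{Application to random planar graphs}\label{sec:random}

In this section we prove Theorem~\ref{thm:random}. We rely on the following known results.
\begin{itemize}
\item[(R1)] The number $g_n$ of labeled triangulations (resp.\ planar graphs) with $n$ vertices is $\Theta(n^{-7/2}\gamma^nn!)$ for a constant $\gamma$ depending on the class, by~\cite{Tu} (resp.~\cite{GN}). The proportion of planar graphs which are connected has a positive limit~\cite{GN}.
\item[(R2)] With high probability, a random triangulation (resp.\ planar graph) has maximum degree $O(\log n)$, by~\cite{GW} (resp.~\cite{MR}). By (R1), this also holds for connected planar graphs.
\item[(R3)] For every $\delta>0$, with high probability a random triangulation (resp.\ connected planar graph) has diameter at most $n^{1/4+\delta}$, by~\cite{AA} (resp.~\cite{CFGN}).
\item[(R4)] A connected planar graph with at least 4 vertices and maximum degree $\Delta$ is a spanning subgraph of a triangulation of maximum degree $O(\Delta)$~\cite{KB}.
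\end{itemize}

Let $G$ be a random triangulation or a random connected planar graph. Let $G^+$ be $G$ in the first case, and a triangulation given by (R4) in the second case. Let $\mathcal C$ be the class of triangulations in the first case, and the class of all planar graphs in the second case.

\begin{lemma}\label{lem:count}
For $1\leq s\leq n/2$, let $\nu_s$ be the number of pairs $(S,I)$ with $|I|=s$ such that some short cycle of $G^+$ has vertex set $S$ and set of interior vertices $I$. The expectation of $\nu_s$ is $O(ns^{-5/2})$, uniformly in $s$.
\end{lemma}

\begin{proof}
Fix $j=|S|\leq d$. The cycle expresses $G$ as the union of two graphs, with vertex sets $I\cup S$ and $V\setminus I$: the edges of $G$ on or inside the cycle, and those on or outside it. Each of these graphs becomes a member of $\mathcal C$ when we add a new vertex whose neighborhood is exactly $S$.

By symmetry, among the members of $\mathcal C$ on $m+1$ given vertices, at most $g_{m+1}/\binom mj$ have a given set of size $j$ as the neighborhood of a given vertex. So the expected number of pairs with $|S|=j$ is at most a constant times
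$$\frac1{g_n}\cdot\frac{n!}{s!\,j!\,(n-s-j)!}\cdot\frac{g_{s+j+1}}{\binom{s+j}j}\cdot\frac{g_{n-s+1}}{\binom{n-s}j}.$$
By (R1) this is $O\big(n^{7/2}s^{-5/2}(n-s)^{-5/2}\big)=O(ns^{-5/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\delta=\eps/4$ and $s_0=n^{3/8}$. By Lemma~\ref{lem:count}, the sum $\Sigma=\sum_{s>s_0}(s+d)\nu_s$ has expectation $O(ns_0^{-1/2})=O(n^{13/16})$. So $\Sigma\leq n^{13/16+\delta}$ with high probability. By distinguishing the short cycles with at most $s_0$ interior vertices from the others, we get
$$\mu_{G^+}(b)\leq(s_0+d)\,b+\Sigma\qquad\text{for all }b.$$

We apply Theorem~\ref{thm:main} to $G^+$ with $q=\lceil n^{3/16}\rceil$. By (R2), (R3) and (R4), with high probability $\Delta=O(\log n)$ and $r\leq n^{1/4+\delta}$. Then $\Delta^{2d}qr\leq n^{7/16+2\delta}$ for large $n$. Since $7/16+3/8=13/16$, we obtain $k=O(n^{13/16+2\delta})$. Hence $G^+$, and therefore $G$, has a drawing of size $12n\times n^{13/16+3\delta}$ with high probability.

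It remains to treat a uniformly random planar graph. With high probability its largest component misses at most $\log n$ vertices~\cite{Mc}. Conditionally on its vertex set, such a component is a uniformly random connected planar graph. We draw it as above, and put next to it a drawing of the remaining vertices given by~\cite{Sch}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not determined the true order of the area of a random planar graph, and the exponent $29/16$ is unlikely to be optimal. Our proof has two visible losses. Each island is drawn on as many rows as it has vertices, and we assume that the subgraph $K$ runs past the short cycles with the largest interiors. Is area $n^{1+o(1)}$ achievable with high probability? It would also be interesting to know if the condition on short cycles can be dropped, that is, if bounded degree and radius $o(n)$ always allow area $o(n^2)$.

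Our results do not improve the upper bound in the worst case. It has been conjectured that every plane graph fits in a grid of size $\lceil2n/3\rceil\times\lceil2n/3\rceil$ (see~\cite{MNN}), which is the size needed by nested triangles. We close with an elementary observation showing that this is false when the outer face is prescribed.

\begin{prop}\label{prop:square}
For $n=4m$, there is a triangulation with $n$ vertices and a prescribed outer face, all of whose drawings of size $W\times W$ satisfy $W\geq3n/4-2$.
\end{prop}

\begin{proof}
Take $m$ disjoint nested triangles, the outermost being $a_0bc$. Add vertices $a_1,\ldots,a_m$ adjacent to $b$ and $c$, with $a_{i-1}$ inside the triangle $a_ibc$. Complete this graph into a triangulation with outer face $a_mbc$. In any drawing, the triangle $a_0bc$ has width and height at least $2m-1$.

Suppose that, in some coordinate, $a_0$ is strictly larger than both $b$ and $c$, or strictly smaller than both. This coordinate is then strictly monotone along $a_0,\ldots,a_m$, so $W\geq3m-1$.

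Otherwise $a_0$ lies in the bounding box of $bc$. Up to reflections and translations, the triangle $a_0bc$ then lies in the region where $x$, $y$ and $W-x-y$ are non-negative. The minimum of each of these three functions increases by at least 1 from one nested triangle to the next one inside it. The innermost triangle is not a point, so $W>3(m-1)$.
\end{proof}

This leaves open whether area $(4/9+o(1))n^2$ always suffices when the grid is not required to be a square.

\begin{thebibliography}{99}

\bibitem{AA} L. Addario-Berry and M. Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.}, 45, 2017.

\bibitem{BF} O. Bernardi and \'E. Fusy. Schnyder decompositions for regular plane graphs and application to drawing. \emph{Algorithmica}, 62, 2012.

\bibitem{BFL} O. Bernardi, \'E. Fusy, and S. Liang. Grand Schnyder woods. arXiv:2303.15630, 2023.

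\bibitem{BFM} N. Bonichon, S. Felsner, and M. Mosbah. Convex drawings of 3-connected plane graphs. \emph{Algorithmica}, 47, 2007.

\bibitem{Br} F. J. Brandenburg. Drawing planar graphs on $\frac89n^2$ area. \emph{Electron. Notes Discrete Math.}, 31, 2008.

\bibitem{CEGL} E. W. Chambers, D. Eppstein, M. T. Goodrich, and M. L\"offler. Drawing graphs in the plane with a prescribed outer face and polynomial area. \emph{J. Graph Algorithms Appl.}, 16, 2012.

\bibitem{CFGN} G. Chapuy, \'E. Fusy, O. Gim\'enez, and M. Noy. On the diameter of random planar graphs. \emph{Combin. Probab. Comput.}, 24, 2015.

\bibitem{CS} J. Cheriyan and M. R. Salavatipour. Packing element-disjoint Steiner trees. \emph{ACM Trans. Algorithms}, 3, 2007.

\bibitem{DF} G. Di Battista and F. Frati. A survey on small-area planar graph drawing. arXiv:1410.1006, 2014.

\bibitem{DLT} D. Dolev, T. Leighton, and H. Trickey. Planar embedding of planar graphs. \emph{Advances in Computing Research}, 2, 1984.

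\bibitem{DM} V. Dujmovi\'c and P. Morin. Dual circumference and collinear sets. \emph{Discrete Comput. Geom.}, 69, 2023.

\bibitem{FPP} H. de Fraysseix, J. Pach, and R. Pollack. How to draw a planar graph on a grid. \emph{Combinatorica}, 10, 1990.

\bibitem{Fu} \'E. Fusy. Transversal structures on triangulations: a combinatorial study and straight-line drawings. \emph{Discrete Math.}, 309, 2009.

\bibitem{GW} Z. Gao and N. C. Wormald. The distribution of the maximum vertex degree in random planar maps. \emph{J. Combin. Theory Ser. A}, 89, 2000.

\bibitem{GN} O. Gim\'enez and M. Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.}, 22, 2009.

\bibitem{Go} T. Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916, 2026.

\bibitem{HO} H. R. Hind and O. Oellermann. Menger-type results for three or more vertices. \emph{Congr. Numer.}, 113, 1996.

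\bibitem{JM} S. Jain and S. D. Mathur. World-sheet geometry and baby universes in 2D quantum gravity. \emph{Phys. Lett. B}, 286, 1992.

\bibitem{KB} G. Kant and H. L. Bodlaender. Triangulating planar graphs while minimizing the maximum degree. \emph{Inform. and Comput.}, 135, 1997.

\bibitem{Mc} C. McDiarmid. Random graphs on surfaces. \emph{J. Combin. Theory Ser. B}, 98, 2008.

\bibitem{MR} C. McDiarmid and B. Reed. On the maximum degree of a random planar graph. \emph{Combin. Probab. Comput.}, 17, 2008.

\bibitem{MNN} K. Miura, S. Nakano, and T. Nishizeki. Grid drawings of 4-connected plane graphs. \emph{Discrete Comput. Geom.}, 26, 2001.

\bibitem{OS} S. Oveis Gharan and A. Saberi. The asymmetric traveling salesman problem on graphs with bounded genus. In \emph{Proc. 22nd ACM-SIAM Symposium on Discrete Algorithms}, 2011.

\bibitem{Sch} W. Schnyder. Embedding planar graphs on the grid. In \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, 1990.

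\bibitem{Tu} W. T. Tutte. A census of planar triangulations. \emph{Canad. J. Math.}, 14, 1962.

\end{thebibliography}

\end{document}
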